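# Spectral flow for reducible massive Vafa-Witten solutions with any mass and any zero locus

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Taubes showed that the spectral flow along a diverging sequence of reducible solutions to the massive Vafa-Witten equations is bounded precisely when a certain number $n$ vanishes. His theorem requires the self-dual curvature to be nowhere zero, or else to vanish transversally with the mass small. This article removes the condition on the mass. It then proves that, for every metric, the spectral flow grows at most linearly, at a rate that differs from $n$ by at most the unsigned flux through the 2-dimensional part of the zero locus. This bound is attained. Examples show that both implications in Taubes's criterion can fail without transversality.

## 1. Introduction

The massive Vafa-Witten equations are a deformation of the equations in [VW]. Let $X$ be a closed, connected, oriented Riemannian 4-manifold. The unknowns are a connection $A$ on a principal SO(3) bundle $P$ and a section $\omega$ of $\Lambda^+\otimes\mathrm{ad}(P)$. Given a real number $m\ne0$, the equations are

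$$F_A^+-\tfrac12[\omega;\omega]-m\omega=0,\qquad d_A\omega=0. \tag{1.1}$$

Their solutions are the critical points of a functional whose Hessian is unbounded in both directions, so spectral flow takes the place of the Morse index.

Taubes [T1] studied this spectral flow along the following sequence. Let $L$ be a Hermitian line bundle whose first Chern class is not torsion and has square zero. Let $\varsigma$ be the harmonic representative of $c_1(L)$, and give $L$ a connection with curvature $-2\pi i\varsigma$. For each integer $q\ge0$, this induces a connection $A_q$ on $\mathrm{ad}(P)=L^q\oplus\underline{\mathbb R}$, and the pair $(A_q,\frac1mF_{A_q}^+)$ solves (1.1). Write $\phi=\varsigma^+$. This form is not identically zero, and $Z$ denotes its zero locus.

Theorem 1.1 of [T1] says that the spectral flow is bounded as $q\to\infty$ if and only if a number $n$ vanishes. It assumes either that $Z$ is empty, or that $\phi$ vanishes transversally and $m$ is small. The purpose of this article is to determine what happens without these assumptions.

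**a) The operator**

Let $W=W^+\oplus W^-$ be the complexification of $(\Lambda^+\oplus\underline{\mathbb R})\oplus T^*X$. Let $P_\pm$ be the two projections and set $\Gamma=P_+-P_-$. By (3.4) and (3.5) of [T1], the gauge fixed Hessian is

$$\gamma_\alpha\nabla_{A\alpha}+\tfrac1{\sqrt2}\rho_k[\omega_k,\cdot\,]-mP_+. \tag{1.2}$$

Here $\gamma$ and $\rho$ are real, mutually anti-commuting Clifford multiplications by $T^*X$ and $\Lambda^+$. The first anti-commutes with $\Gamma$ and the second commutes with it. The sign convention is that if $u=\frac1{\sqrt2}(e^1\wedge e^2+e^3\wedge e^4)$, then $\rho(u)e^1=e^2$ and $\rho(u)e^3=e^4$.

Set $\tau(u)=-i\Gamma\rho(u)$. This endomorphism is Hermitian, has square $|u|^2$, and commutes with $\gamma$ and $\Gamma$. On the $\underline{\mathbb R}$ summand of $\mathrm{ad}(P)$, the operator (1.2) is independent of $q$. On the $L^q$ summand it is

$$H_q=D+R\,\Gamma\tau(\phi)-mP_+,\qquad R=\mu q,\quad \mu=\sqrt2\pi/m, \tag{1.3}$$

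where $D$ is the Dirac operator on $W\otimes L^q$.

The isomorphism class of $P$ depends only on the parity $q_0\in\{0,1\}$ of $q$. Let $\mathrm{sf}(q)$ denote the spectral flow from the $q_0$ version of (1.2) to the $q$ version. A zero eigenvalue at an endpoint is given weight $\frac12$. The proofs show that the theorems hold with any other weight in $[0,1]$.

**b) The theorems**

On $X-Z$, the form $u=\phi/|\phi|$ defines an almost complex structure whose canonical bundle is $K=u^\perp\subset\Lambda^+$. Let $e$ be the Euler form of $K$ for the projected Levi-Civita connection.

For $x\in Z$, let $k(x)$ be the vanishing order of $\phi$ and let $p_x$ be the leading term of its Taylor series. Let $V_x\subset T_xX$ be the subspace of translations that preserve $p_x$, and let $Z^*$ be the set where $\dim V_x=2$. Define

$$n=\int_{X-Z}\varsigma\wedge e,\qquad \nu=\int_{Z^*}k(x)\,\big|\varsigma|_{V_x}\big|\;d\mathcal H^2(x), \tag{1.4}$$

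with $\mathcal H^2$ denoting 2-dimensional Hausdorff measure. Section 3 proves that both integrals converge absolutely. When $\phi$ vanishes transversally, $\nu=0$ and $n$ is the number used in [T1] (see (5.4)). It is treated here as a real number.

**Theorem 1.1**: *For every metric on $X$ and every $m\neq0$,*

$$\limsup_{q\to\infty}\Big|\frac{\mathrm{sf}(q)}q-\mathrm{sgn}(m)\,n\Big|\le\nu .$$

*In particular $\mathrm{sf}(q)=O(q)$. If $\mathcal H^2(Z)=0$, then $\mathrm{sf}(q)=\mathrm{sgn}(m)\,nq+o(q)$.*

**Theorem 1.2**: *Suppose that $\phi$ vanishes transversally. Then, for every $m\ne0$,*

$$\mathrm{sf}(q)=\mathrm{sgn}(m)\,nq+O(1).$$

*Thus the spectral flow is bounded if and only if $n=0$. Moreover, the number of eigenvalues of $H_q$ in any fixed bounded interval has a $q$-independent bound.*

A remark after Theorem 1.1 of [T1] anticipates that the number of nearly zero eigenvalues can grow with $q$ when $m$ is large. The last assertion of Theorem 1.2 rules this out for each fixed $m$.

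**Theorem 1.3**: *For each item below, there are a Riemannian manifold $X$ and a line bundle $L$ such that the item holds for every $m\neq0$.*

- *The metric is Kähler, $n=0$, $\nu>0$, and $\mathrm{sf}(q)/q\to-\mathrm{sgn}(m)\,\nu$.*
- *The set $Z$ is one point and $n=0$, but for every $\delta>0$ one has $|\mathrm{sf}(q)|\ge q^{1-\delta}$ for all large $q$.*
- *The set $Z$ is a closed disc and $|n|=\nu>0$, but $\mathrm{sf}(q)$ is bounded.*

Thus the constant $\nu$ in Theorem 1.1 is sharp, its $o(q)$ term admits no power saving, and each implication in Theorem 1.2 needs a hypothesis on $Z$. Whether $\mathrm{sf}(q)/q$ always converges when $\nu>0$ is not decided here. The other sequences of solutions in Section 2 of [T1] are not considered.

**c) Earlier work, and what is to come**

Section 2 defines a spectral asymmetry and analyzes model operators. Section 3 studies $Z$. Sections 4, 5 and 6 prove the three theorems in order. The main step, in Section 4, multiplies $H_q$ on both sides by a positive endomorphism. This preserves the spectral flow and yields an operator with bounded geometry, however $\phi$ degenerates.

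No spectral estimate from [T1] is used, but several devices come from that paper. These are the addition of a large multiple of $\Gamma$, the connection that makes $\phi/|\phi|$ parallel, the reduction to harmonic oscillators along a circle, and the flattening of $A_q$ near $Z$.

Smoothed spectral flow formulas appear in [T2] and [Sa], and the relation between mass terms and indices is the subject of [F]. The count in Lemma 2.3 is a relative of the vortex zero mode count in [JR]. The length scale in Section 4 is modeled on those in [HM] and [Sh]. Slicing by planes and the preparation theorem were applied to zero sets in [B], [HHL] and [HHHN]. For scalar equations, volume bounds like the one in Section 3 are proved in [NV].

**d) Notation and conventions**

The symbol $c_0$ denotes a constant greater than 1 that may increase from line to line. It can depend on $X$, $L$, $m$ and other fixed choices, but not on $q$. The integer $q$ is assumed large, and $h=q^{-1/2}$. The $r$-neighborhood of a set $Y$ is written $\mathcal N_r(Y)$.

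Consider a family of operators $H$ on complete manifolds, each a Dirac operator plus a symmetric endomorphism. The family has *bounded geometry* if the injectivity radii are bounded below and the curvatures, the endomorphisms and all their derivatives are uniformly bounded. If $F$ is a Schwartz function, then finite propagation speed and elliptic estimates [CGT] give the kernel $F(H)(x,x)$ three properties:

- It is uniformly bounded.
- It changes by $O(r^{-j})$, for every $j$, when the data are altered outside the radius $r$ ball about $x$.
- It converges when the pointed data converge smoothly on compact sets.

A function of $x$ and the data with these properties is called a *local density*.

## 2. Spectral asymmetry and model problems

**a) The asymmetry**

Let $H$ be a symmetric, first order elliptic operator whose symbol anti-commutes with $\Gamma$. If the form $\mathrm{Re}\langle\Gamma\psi,H\psi\rangle$ is definite, then $H$ is invertible. This applies to $H\pm\Lambda\Gamma$ when $\Lambda$ is large. Define

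$$\eta(H)=\mathrm{sf}(H+\Lambda\Gamma\to H)+\mathrm{sf}(H-\Lambda\Gamma\to H),\qquad \eta^\pm(H)=\eta(H)\pm\dim\ker H .$$

Dimensions are complex when $H$ is complex linear. Homotopy invariance of spectral flow gives the following rules.

- If $H'-H$ is an endomorphism, then $\eta(H')-\eta(H)=2\,\mathrm{sf}(H\to H')$. Hence $\eta^\pm$ are non-decreasing in $H$, and $\eta^-$ is lower semi-continuous.
- If $T$ is a positive endomorphism commuting with $\Gamma$, then $\eta^\pm(THT)=\eta^\pm(H)$. Indeed, the path $T^sHT^s$ preserves both nullity and the definiteness just mentioned.
- If a unitary or anti-unitary automorphism commuting with $\Gamma$ carries $H$ to $-H'$, then $\eta(H')=-\eta(H)$.

The first rule, applied to the real operator (1.2), gives

$$\mathrm{sf}(q)=\eta(H_q)-\eta(H_{q_0}). \tag{2.1}$$

Other endpoint weights replace $\eta$ by a number between $\eta^-$ and $\eta^+$. Conjugation by $\Gamma$ carries the $m$ version of $H_q$ to the negative of the $-m$ version. *Assume henceforth that $m>0$.*

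Let $f$ be a smooth, odd, non-decreasing function that equals $\mathrm{sgn}$ outside $(-\varepsilon,\varepsilon)$. Summing over eigenvalue branches of an affine path $H^s$ gives

$$2\,\mathrm{sf}(H^0\to H^1)=\int_0^1\mathrm{Tr}\big(\dot H^sf'(H^s)\big)\,ds+\mathrm{Tr}(\mathrm{sgn}-f)(H^1)-\mathrm{Tr}(\mathrm{sgn}-f)(H^0). \tag{2.2}$$

Locally $W=\mathbb S\otimes E$, where $\mathbb S$ is the spinor bundle and $E=\mathbb S^+$. The endomorphisms $\gamma$ and $\Gamma$ act on $\mathbb S$, and $\tau$ acts on $E$. For a unit section $u$ of $\Lambda^+$, set $\Theta_u=\frac12\tau(u)\tau(\nabla u)$. The connection $\nabla+\Theta_u$ makes $\tau(u)$ parallel. The $\pm1$ eigenbundles of $\tau(u)$ are $\mathbb S\otimes K^{\pm1/2}$, with $K=u^\perp$. After twisting by a line bundle with Chern form $c$, the difference of their index densities is

$$\big[\hat A\,\big(\exp(c+\tfrac12e)-\exp(c-\tfrac12e)\big)\big]_{(4)}=c\wedge e. \tag{2.3}$$

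**b) Harmonic oscillators**

The endomorphisms $i\gamma_\alpha$ and $\Gamma\tau_k$ are seven anti-commuting Hermitian involutions of $\mathbb C^8$. They define a linear map $\mathrm{cl}:\mathbb R^7\to\mathrm{End}(\mathbb C^8)$. For a function $g$ on $\mathbb R^d$, write $\|g\|_1=\|g\|+\||x|g\|+\|\partial g\|$. See [Fo] for the facts used below about the Heisenberg and metaplectic representations.

**Lemma 2.1**: *Let $\sigma:\mathbb R^{2d}\to\mathbb R^7$ be an injective affine map whose image has distance $\kappa$ from the origin, and let $\mathfrak D=\mathrm{cl}(\sigma(x,-i\partial))$.*

- *One has $\|\mathfrak Dg\|\ge\kappa\|g\|$. If $\kappa>0$, then $\mathfrak D$ is injective on tempered distributions.*
- *If $d=3$ and $\sigma$ is linear, then the tempered kernel of $\mathfrak D$ is spanned by one even Schwartz function. On its orthogonal complement, $\mathfrak D$ has an inverse that preserves Schwartz functions, and $\|g\|_1\le c_0\|\mathfrak Dg\|$.*

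*The bounds are uniform on compact families of $\sigma$.*

***Proof of Lemma 2.1***: A translation of phase space makes the constant part of $\sigma$ orthogonal to the image of its linear part $\sigma_0$. Williamson's theorem gives symplectic coordinates in which $|\sigma_0|^2=\sum\lambda_j(x_j^2+\xi_j^2)$ with $\lambda_j>0$. Both changes are implemented by unitary operators that preserve Schwartz space, and the second preserves parity and the domain of $\|\cdot\|_1$. There is then an orthonormal set $\{v_a\}$ in $\mathbb R^7$ with

$$\mathfrak D^2=\kappa^2+\sum_{j=1}^d\lambda_j\big(x_j^2-\partial_j^2+i\,\mathrm{cl}(v_{2j-1})\mathrm{cl}(v_{2j})\big).$$

The $d$ matrices in this sum are commuting involutions whose joint eigenspaces have dimension $2^{3-d}$. Expansion in Hermite functions gives all of the claims. ∎

**c) The model along a plane**

Let $\beta$ be a constant 2-form on $\mathbb R^4$, and let $D_\beta$ be the version of $D$ for a connection with curvature $-2\pi i\beta$. Fix complex coordinates $(y,z)$, let $V=\{z=0\}$, and set $b=|\beta|_V|$.

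The generator $M_\xi$ of magnetic translation along $\xi\in\mathbb R^4$ commutes with all covariant derivatives. It differs from $-i\nabla_\xi$ by $\pm2\pi$ times the linear function $\beta(\xi,\cdot)$, and $[M_\xi,M_{\xi'}]=\pm2\pi i\beta(\xi,\xi')$.

**Lemma 2.2**: *Suppose that $b\neq0$. Let $p:\mathbb R^4\to\Lambda^+$ be linear, with kernel $V$ and with image orthogonal to a unit vector $w$. Then $\hat H=D_\beta+\mu\Gamma\tau(p)$ is metaplectically equivalent to an operator from the second bullet of Lemma 2.1, acting in three of the four variables. In particular, $\Gamma\tau(w)$ has a single sign on the kernel of $\hat H$, and this sign is locally constant in the data. On sections with the opposite sign, $\hat H^2$ is invertible both in $L^2$ and in Schwartz space.*

***Proof of Lemma 2.2***: The operator $\hat H$ is $\mathrm{cl}$ applied to six independent operators, whose span is that of the $-i\nabla_\alpha$, $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$. The symplectic complement of this span is $\{M_\xi:\xi\in V\}$, which is non-degenerate because $b\ne0$. Take this complement to be the phase space of the fourth variable. The remaining claims hold because $\Gamma\tau(w)$ anti-commutes with $\hat H$. ∎

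For the next lemma, let $p=\mathrm{Re}(cz^k\,dy\wedge dz)$ with $c\ne0$ and $k\ge1$. Let $\beta$ be anti-self-dual, and assume it is non-zero if $k>1$. With $\delta_{k1}$ denoting the Kronecker symbol, set

$$\hat H=D_\beta+\mu\,\tau(p)(\delta_{k1}P_+-P_-). \tag{2.4}$$

**Lemma 2.3**: *Let $T$ be a smooth positive endomorphism that depends only on $z$, with $T^{\pm1}$ polynomially bounded. Let $\Pi$ be the orthogonal projection onto $\mathcal K=\{\psi\in L^2:\hat HT\psi=0\}$. Then*

$$\int_{V^\perp}\mathrm{tr}\,\Pi(z,z)\,dz\le kb .$$

***Proof of Lemma 2.3***: The proof has three parts.

*Part 1*: Suppose that $k>1$, and let $(\psi_+,\psi_-)$ be a tempered solution of $\hat H\psi=0$. Then $D_\beta\psi_-=0$ and $D_\beta\psi_+=\mu\tau(p)\psi_-$. Since $\beta$ is non-zero and anti-self-dual, $D_\beta^2$ on $W^+$ is the invertible oscillator $\nabla^*\nabla$. Thus $\psi_-$ determines $\psi_+$.

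The kernel of $D_\beta$ on $W^-$ is the ground state of this oscillator, tensored with a line in $\mathbb S^-$, with $E=\mathbb C^2$, and with the irreducible representation of the $M_\xi$. Let $\Pi_0$ be the projection onto this kernel. It annihilates the image of $D_\beta$, so $\Pi_0\tau(p)\psi_-=0$.

Write $z$ as $\zeta$ plus a linear combination of covariant derivatives, where $\zeta=M_{\xi_1}+iM_{\xi_2}$ and $\xi_1,\xi_2$ is a basis of the $\beta$-orthogonal complement of $V$. Then $\Pi_0z^k\Pi_0=Q(\zeta)\Pi_0$ for a monic polynomial $Q$ of degree $k$. The matrix $\tau(p)$ is off-diagonal on $E$, with entries proportional to $z^k$ and $\bar z^k$. Therefore one component of $\psi_-$ is annihilated by $Q(\zeta)$ and the other by $Q(\zeta)^*$.

*Part 2*: Suppose that $b=0$. Use a $V$-invariant gauge and take the Fourier transform along $V$. If $k=1$, each non-zero frequency gives a case of Lemma 2.1 with $d=2$ and $\kappa>0$. If $k>1$, then $V$ is its own $\beta$-orthogonal complement, so $Q(\zeta)$ becomes a multiplier with finitely many zeros. In both cases the Fourier transform of an element of $\mathcal K$ vanishes almost everywhere. Thus $\mathcal K=0$.

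*Part 3*: Suppose that $b\ne0$. The magnetic translations $U_\xi$, $\xi\in V$, preserve $\mathcal K$. By the Stone-von Neumann theorem, $\mathcal K$ is a sum of irreducible representations, one for each independent vacuum vector. Multiplication by $T$ sends these vectors to tempered vacuum vectors in the kernel of $\hat H$.

If $k=1$, there is at most one such vector by Lemma 2.2. If $k>1$, then $\zeta$ commutes with the $U_\xi$ and $[\zeta,\zeta^*]\neq0$. So $\zeta$ and $\zeta^*$ are, in some order, multiples of $\partial_s+s$ and $-\partial_s+s$ in a separate variable $s$. A polynomial of degree $k$ in the first has $k$ independent tempered null vectors, and a non-zero polynomial in the second has none. Hence $\mathcal K$ has at most $k$ summands.

On one summand, let the vectors $e_{z,a}$ represent evaluation of the eight components at $(0,z)$. For a unit vector $\psi$ in that summand, Moyal's identity gives

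$$1=\sum_a\int_{V^\perp}\int_V|\langle U_\xi\psi,e_{z,a}\rangle|^2\,d\xi\,dz=b^{-1}\sum_a\int_{V^\perp}\|e_{z,a}\|^2\,dz .$$

Each summand therefore contributes $b$ to the integral in the lemma. ∎

## 3. The zero locus

Let $\alpha$ denote either $\phi$ or $\varsigma$. Both are closed and coclosed. By strong unique continuation [A] and compactness, there is $N\ge1$ such that the $N$-jet of $\phi$ is nowhere zero. For $0<r\le1$, set

$$[\alpha]_{x,r}^2=\sum_{j=1}^Nr^{2j}|\nabla^j\alpha(x)|^2,\qquad |\alpha|_{x,r}^2=|\alpha(x)|^2+[\alpha]_{x,r}^2 .$$

Then $|\varsigma|_{x,r}\ge|\phi|_{x,r}\ge r^N/c_0$, and so Taylor's theorem gives

$$|\alpha|_{x',r}\le c_0\big(1+\mathrm{dist}(x,x')/r\big)^N|\alpha|_{x,r}. \tag{3.1}$$

It follows that if $r_i\to0$, then a subsequence of the rescaled forms $\alpha(x_i+r_i\,\cdot)/|\alpha|_{x_i,r_i}$ converges smoothly on compact sets. The limit is a closed and coclosed polynomial form of degree at most $N$. For $\delta>0$, define

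$$Z_\delta(\alpha,r)=\{x:[\alpha]_{x,r}\ge\delta|\alpha|_{x,r}\}.$$

This set increases with $r$.

**Proposition 3.1**: *The set $Z$ has finite $\mathcal H^2$ measure, and the following hold.*

- *There are disjoint compact sets $Y_1,Y_2,\ldots\subset Z^*$ that cover $\mathcal H^2$-almost all of $Z$. Each $Y_j$ lies in a smooth surface whose tangent plane at every $x\in Y_j$ is $V_x$. At each point of $Z^*$, the form $p_x$ is $\mathrm{Re}(cz^k\,dy\wedge dz)$ in complex coordinates with $V_x=\{z=0\}$.*
- *Given $\delta>0$, there is $C$ such that $\mathrm{vol}\,Z_\delta(\alpha,r)\le Cr^2$.*
- *Set $Z_i=Y_1\cup\cdots\cup Y_i$. Given $\delta>0$, there is $C$ such that*
$$\lim_{i\to\infty}\limsup_{r\to0}\;r^{-2}\,\mathrm{vol}\big(Z_\delta(\phi,r)-\mathcal N_{Cr}(Z_i)\big)=0 .$$
- *The form $e$ is integrable on $X-Z$.*

***Proof of Proposition 3.1***: Corollary 3 of [B] says that the zero set of a non-trivial harmonic form on a closed, connected manifold has finite codimension 2 Hausdorff measure. The bullets are proved in five parts.

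*Part 1*: A closed and coclosed form that depends on one variable is constant, so $\dim V_x\le2$. The points where $\phi$ has order exactly $k$ lie in the zero set of $\partial^{k-1}\phi$. At such a point $x$, the differential of $\partial^{k-1}\phi$ has kernel $V_x$. By the implicit function theorem, the order $k$ points near $x$ lie in a submanifold of dimension $\dim V_x$, whose tangent space at each such point $x'$ contains $V_{x'}$.

Thus $Z-Z^*$ is covered by countably many curves, and $Z^*$ by countably many surfaces of the required sort. Inner regularity gives the $Y_j$. Finally, suppose that a closed self-dual form depends only on $z$. Then its coefficient along the Kähler form is constant, and its $dy\wedge dz$ coefficient is holomorphic. This gives the formula for $p_x$.

*Part 2*: Let $p$ be a non-constant, homogeneous, closed and coclosed polynomial form. Call a real plane $\Sigma$ *good* for $p$ if $p$ vanishes on $\Sigma\otimes\mathbb C$ only at the origin. The good planes are open and dense.

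To see why, suppose that the components of $p$ have a non-constant common factor $F$, which can be taken real. Write a non-zero component as $FF'$. This component is harmonic and $F'$ has lower degree, so $\int_{S^3}FF'^2=0$. Hence $F$ changes sign (this argument is due to Brelot and Choquet). Then $p$ vanishes on a piece of hypersurface, and ellipticity of $d+d^*$ forces $p=0$. Thus there is no common factor, the zeros of $p$ in $\mathbb{CP}^3$ have dimension at most 1, and a generic real line misses them.

Now let $\alpha(x_0)=0$, and let $\Sigma$ be good for the leading term of $\alpha$ at $x_0$. Choose coordinates $(y,z)\in\mathbb R^2\times\mathbb R^2$ centered at $x_0$, in which the translates of $\Sigma$ are the *slices* $y=\text{constant}$. Let $I$ be the ideal of smooth germs generated by the components of $\alpha$, and let $\mathfrak m=(z_1,z_2)$. By the Nullstellensatz and Nakayama's lemma, the restriction of $\mathfrak mI$ to $y=0$ contains a power of $\mathfrak m$.

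Malgrange's preparation theorem [Ma] says that elements of a finitely generated $C^\infty_{y,z}$-module generate it over $C^\infty_y$ if they span it over $\mathbb R$ modulo $y$. Apply this to $C^\infty_{y,z}/\mathfrak mI$. Each component of $\alpha$ is then congruent modulo $\mathfrak mI$ to a polynomial in $z$. Therefore, near $x_0$,

$$\alpha=MQ, \tag{3.2}$$

where $Q$ is a vector valued polynomial in $z$ of fixed degree with coefficients smooth in $y$, and $M$ is a smooth matrix that equals the identity at $x_0$.

*Part 3*: Call a point $x$ an *$r$-well* if $|\alpha|>4|\alpha(x)|$ on the circle of radius $r$ about $x$ in its slice. Near $x_0$ one has $\frac12|Q|\le|\alpha|\le2|Q|$. So the disc about an $r$-well contains an entire component of the critical set of $|Q|^2$ on the slice, namely the component through a minimum. The number of such components is bounded in terms of the degree [Mi]. A slice therefore contains at most $c_0$ disjoint discs of this sort, and so its $r$-wells near $x_0$ have area at most $c_0r^2$.

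Consider the compact set of closed and coclosed polynomial forms $p$ of degree at most $N$ with $|p|_{0,1}=1$ and $[p]_{0,1}\ge\delta$. For each such $p$, choose a plane that is good both for its top degree part and for the leading term of $\alpha$ at $x_0$. On a circle of some large radius $C$ in that plane, $|p|>4|p(0)|$. This is an open condition, so finitely many pairs $(\Sigma,C)$ serve for all $p$.

By the compactness noted after (3.1), if $r$ is small, then each point of $Z_\delta(\alpha,r)$ near $x_0$ is a $Cr$-well for one of these pairs. Near a point where $\alpha\neq0$, the set $Z_\delta(\alpha,r)$ is empty for small $r$. Fubini's theorem and a finite cover of $X$ give the second bullet.

*Part 4*: Take $\alpha=\phi$ and fix one of these families of slices, each slice being a closed disc. By Part 1 and Sard's theorem, almost every slice meets $Z$ only in $\bigcup Y_j$, and does so transversally to $V_x$. Near such an intersection point, $|\phi|$ is strictly increasing along the rays of the slice. So there are finitely many intersection points, and $|\phi|$ has no other local minimum near them.

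As $r\to0$, the $r$-wells accumulate only at zeros. Hence, on such a slice, all $r$-wells lie in $\mathcal N_r(Z_i)$ once $i$ is large and $r$ is small. The third bullet follows from the area bound in Part 3 and dominated convergence.

*Part 5*: Write $\phi$ in an orthonormal frame for $\Lambda^+$. On a slice, $|e|\le c_0(|\mathrm{Jac}\,u|+|du|+1)$, where $u$ is viewed as a map to $S^2$. By (3.2), the same bound holds with $\hat Q=Q/|Q|$ in place of $u$.

The area formula and Bézout's theorem bound the integral of $|\mathrm{Jac}\,\hat Q|$ over a slice. The integral of $|d\hat Q|$ is also bounded, because on any line each component of $\hat Q$ has a bounded number of intervals of monotonicity. These bounds are uniform in the slice. Using six good planes whose bivectors form a basis gives the fourth bullet. ∎

## 4. The spectral flow for an arbitrary zero locus

**a) A length scale**

The function

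$$\Phi(x,r)=\big(Rr|\phi|_{x,r}\big)^2+\big(qr^2|\varsigma|_{x,r}\big)^2$$

is a polynomial in $r$ with non-negative coefficients, and it is divisible by $r^2$. Let $\ell(x)$ be the positive root of $\Phi=1$. It obeys $(c_0q)^{-1}\le\ell\le c_0q^{-1/(N+1)}$. With $g$ denoting the given metric, set

$$g'=\ell^{-2}g,\qquad t=R\ell|\phi|_{x,\ell}\in(0,1],\qquad v=\phi/|\phi|_{x,\ell}.$$

The bundles $E$ and $\Lambda^+$ keep their original metrics and connections.

**Lemma 4.1**: *The metrics $g'$ have uniformly bounded geometry. With respect to them, $d\log\ell$, $d\log t$, $v$ and the curvature of $A_q$ are uniformly bounded along with all derivatives. On the $g'$-ball of radius $r$ about $x$, the functions $(\ell/\ell(x))^{\pm1}$ and $\mathrm{dist}_g(x,\cdot)/\ell(x)$ are at most $c_0(1+r)^{c_0}$, and so is the $g'$-volume of the ball.*

***Proof of Lemma 4.1***: One has $r\partial_r\Phi\ge2\Phi$, and each $r^j\nabla^j(r\partial_r)^i\Phi$ is bounded by a multiple of $\Phi$. Implicit differentiation shows that each $\ell^{j-1}\nabla^j\ell$ is bounded. This gives the first two sentences.

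Set $\vartheta=\mathrm{dist}_g(x,x')/\ell(x)$. Applying (3.1) with $r=\ell(x)$ gives $\ell(x)/\ell(x')\le c_0(1+\vartheta)^N$. Exchanging the two points gives $\ell(x')/\ell(x)\le c_0(1+\vartheta\,\ell(x)/\ell(x'))^N$, and hence $\ell(x')/\ell(x)\le c_0(1+\vartheta)^{N/(N+1)}$. Integration along paths now shows that $\mathrm{dist}_{g'}(x,x')\ge c_0^{-1}((1+\vartheta)^{1/(N+1)}-1)$. The last sentence follows. ∎

**b) A path of operators**

Identify the $L^2$ spaces of $g$ and $g'$ by multiplication by $\ell^{\pm2}$. By conformal covariance, $D'=\ell^{1/2}D\ell^{1/2}$ is the Dirac operator of $g'$ twisted by $E\otimes L^q$. Let $\gamma'$ denote its Clifford multiplication. With $T=\ell^{1/2}t^{\Gamma/2}$, define

$$H^0=TH_qT=D'+\tfrac12\gamma'(d\log t)\Gamma+\tau(v)(t^2P_+-P_-)-m\ell tP_+ . \tag{4.1}$$

By Section 2a, $\eta^\pm(H^0)=\eta^\pm(H_q)$.

Choose smooth functions $\chi_1,\chi_2$ of $|v|$ with values in $[0,1]$. Both should vanish near $|v|=0$ and equal 1 where $|v|\ge\frac12$, and $\chi_2$ should equal 1 near the support of $\chi_1$. Set

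$$J=\chi_1\tau(u),\qquad D_1=D'+\chi_2\gamma'(\Theta_u),\qquad H^1=D_1+\Gamma J,\qquad H^s=(1-s)H^0+sH^1 .$$

These operators have bounded geometry. For $\delta\in(0,\frac12)$, define

$$\mathcal B=\{x:[\phi]_{x,\ell}\ge\delta|\phi|_{x,\ell}\}\cup\{x:q\ell^2[\varsigma]_{x,\ell}\ge\delta\}, \tag{4.2}$$

and let $d_{\mathcal B}$ denote the $g'$-distance to $\mathcal B$. Outside $\mathcal B$, the endomorphism $J$ is an involution that commutes with $D_1$.

**Lemma 4.2**: *There are $\delta>0$ and $\varepsilon_0\in(0,1)$ such that, for large $q$ and all $s\in[0,1]$, the spectral projection $\Pi$ of $H^s$ for $[-\varepsilon_0,\varepsilon_0]$ obeys*

$$\|1_{\{d_{\mathcal B}\ge r\}}\Pi\|\le c_0e^{-r/c_0}\quad\text{and}\quad \mathrm{tr}\,\Pi(x,x)\le c_0e^{-d_{\mathcal B}(x)/c_0}.$$

***Proof of Lemma 4.2***: Let $\delta\to0$ and $q\to\infty$, and take a pointed limit at points outside $\mathcal B$. The rescaled limits of $\phi$ and $\varsigma$ are constant, so those of $\ell$, $t$ and $v$ are also constant. The limit of $H^s$ is therefore a Euclidean operator

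$$D_\beta+\tau(u)(aP_+-P_-),\qquad t^2\le a\le1,\quad t^2+|\beta|^2=1. \tag{4.3}$$

Here $\beta$ is anti-self-dual, because $q\ell^2|\phi|\le\ell/\mu\to0$.

On the $\tau(u)=1$ summand, eliminating the $W^-$ component reduces the inversion of (4.3) to that of $D_\beta^2+a$ on $W^+$. That operator is $\nabla^*\nabla+a\ge|\beta|/c_0+t^2\ge1/c_0$. The other summand is handled by conjugation with $\Gamma$. Thus (4.3) has a uniformly bounded inverse from $L^2$ to the magnetic Sobolev space $L^2_1$.

Fix a large $r$. If $\delta$ is small and $q$ is large, then the balls of radius $10r$ centered outside $\mathcal B$ are nearly Euclidean, and $\|\psi\|\le c_0\|H^s\psi\|$ for $\psi$ supported in one of them. Cover $X-\mathcal B$ using cut-off functions on such balls, with bounded overlap and gradients at most $c_0/r$. For $\psi$ vanishing on $\mathcal B$, this gives $\|\psi\|\le c_0\|H^s\psi\|+c_0r^{-1}\|\psi\|$. Hence $\|H^s\psi\|\ge2\varepsilon_0\|\psi\|$ for some $\varepsilon_0\in(0,1)$.

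If $\zeta$ is a Lipschitz function that vanishes on $\mathcal B$, it follows that

$$2\varepsilon_0\|\zeta\Pi\|\le\|H^s\zeta\Pi\|\le\varepsilon_0\|\zeta\Pi\|+\big\||d\zeta|\Pi\big\|.$$

So the norm of $1_{\{d_{\mathcal B}\ge r\}}\Pi$ is at least halved when $r$ increases by $2/\varepsilon_0$. The pointwise bound follows by elliptic estimates. ∎

Fix such $\delta$ and $\varepsilon_0$. Take $f$ as in (2.2), with $2\varepsilon<\varepsilon_0$.

**c) A local formula**

**Proposition 4.3**: *Let $c=q\varsigma$ denote the Chern form of $L^q$. Then*

$$\eta(H_q)=\int_X\chi_1\,c\wedge e+\int_X\varrho\;d\mathrm{vol}_{g'}+\mathrm{Tr}(\mathrm{sgn}-f)(H^0), \tag{4.4}$$

*where $\varrho$ is a local density that is $O((1+d_{\mathcal B})^{-j})$ for every $j$, uniformly in $q$. The density $\varrho$ vanishes for any pointed $q\to\infty$ limit in which $v$ is everywhere orthogonal to a constant unit vector $w$.*

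***Proof of Proposition 4.3***: The proof has three parts.

*Part 1*: The operators $H^1\pm3\Gamma$ have no spectrum in $[-1,1]$ and can serve in the definition of $\eta(H^1)$. Three applications of (2.2) show that $\eta(H^0)-\mathrm{Tr}(\mathrm{sgn}-f)(H^0)$ is the integral of $\varrho_1+\varrho_2$, where

$$\varrho_1=-\int_0^1\mathrm{tr}\big(\dot H^sf'(H^s)\big)(x,x)\,ds,\qquad \varrho_2=-\frac12\int_{-3}^3\mathrm{sgn}(\lambda)\,\mathrm{tr}\big(\Gamma f'(H^1+\lambda\Gamma)\big)(x,x)\,d\lambda .$$

Lemma 4.2 gives the required decay for $\varrho_1$.

Define $G(\xi)=\frac12\int_{\mathbb R}f'(\sqrt{\xi^2+\lambda^2})\,d\lambda$. This function is smooth, even and compactly supported, and $G(0)=1$. Outside $\mathcal B$, one has $(H^1+\lambda\Gamma)^2=D_1^2+(J+\lambda)^2$. On the $J=\pm1$ summand, only values of $\lambda$ near $\mp1$ contribute to the corresponding integral. Since $f'$ is even, finite propagation speed shows that

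$$\varrho_3=\varrho_2-\mathrm{tr}\big(\Gamma JG(D_1)\big)(x,x)$$

has the required decay.

*Part 2*: It remains to evaluate $\mathrm{Tr}(\Gamma JG(D_1))$. If $F$ is an odd Schwartz function, then cyclicity of the trace gives

$$\mathrm{Tr}\big(\Gamma JD_1F(D_1)\big)=\tfrac12\mathrm{Tr}\big(\Gamma[J,D_1]F(D_1)\big).$$

Write $G(\xi)=e^{-\xi^2}+\xi F(\xi)$. For $0<\theta<1$, it follows that

$$\mathrm{Tr}\big(\Gamma JG(D_1)\big)=\mathrm{Tr}\big(\Gamma Je^{-\theta D_1^2}\big)+\tfrac12\mathrm{Tr}\Big(\Gamma[J,D_1]\Big(F(D_1)-\int_\theta^1D_1e^{-sD_1^2}ds\Big)\Big).$$

Near the support of $J$, the operator $D_1$ splits along the eigenbundles of $\tau(u)$. By the local index theorem [BGV] and (2.3), the first term on the right tends to $\int\chi_1c\wedge e$ as $\theta\to0$.

The density of the second term has an asymptotic expansion in powers of $\theta$ and $\log\theta$. Let $\varrho_4$ be its constant term. This is a local density, because the heat coefficients and remainder bounds are uniform under bounded geometry. It is supported in $\mathcal B$, because $[J,D_1]$ is. Taking constant terms proves (4.4) with $\varrho=\varrho_1+\varrho_3+\varrho_4$.

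*Part 3*: In a limit of the stated sort, $E$ is flat and the term $m\ell tP_+$ disappears. Then $\Gamma\tau(w)$ anti-commutes with $H^s$ and $\dot H^s$, so $\varrho_1=0$. The same endomorphism conjugates $H^1+\lambda\Gamma$ to $-(H^1-\lambda\Gamma)$. Thus the trace in $\varrho_2$ is even in $\lambda$, and $\varrho_2=0$. Finally, $\tau(w)$ commutes with $\Gamma$ and $D_1$ and anti-commutes with $J$. So the remaining traces, which are linear in $J$, vanish. ∎

**d) Concentration on the 2-dimensional part of Z**

**Lemma 4.4**: *Let $\varrho_q\ge0$ be functions that are $O((1+d_{\mathcal B})^{-j})$ for every $j$, uniformly in $q$. Then $\int\varrho_q\,d\mathrm{vol}_{g'}=O(q)$, and*

$$\limsup_{q\to\infty}\frac1q\int_X\varrho_q\,d\mathrm{vol}_{g'}\le\int_{Z^*}\int_{V_x^\perp}\limsup_{q\to\infty}\big(h^4\ell^{-4}\varrho_q\big)(\exp_x(hz))\,dz\,d\mathcal H^2(x).$$

***Proof of Lemma 4.4***: On the first set in (4.2), $|\phi|_{x,\ell}\le c_0\ell$, so $1=\Phi\le c_0q^2\ell^4$. On the second set, $q\ell^3\ge1/c_0$. In either case $\ell\ge h/c_0$.

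Choose a maximal $r_0$-separated subset of $\mathcal B$ for $g'$, and call its elements *centers*. Here $r_0$ is a constant, so small that the disjoint balls of radius $r_0/2$ about the centers obey the $\delta/2$ version of the relevant inequality in (4.2), and that $\ell$ varies on each by at most a factor of 2.

If $\ell\in[r/2,r]$ at a center, then its ball has $g$-volume at least $r^4/c_0$ and lies in $Z_{\delta/2}(\phi,2r)\cup Z_{\delta/2}(\varsigma,2r)$. By Proposition 3.1 there are at most $c_0r^{-2}$ such centers. Summing over dyadic $r$ shows that there are at most $c_0q$ centers in all, and at most $c_0q/M^2$ with $\ell\ge Mh$.

With $M$ fixed and $q$ large, the other centers lie in the first set of (4.2), so their balls lie in $Z_{\delta/2}(\phi,2Mh)$. Now apply the third bullet of Proposition 3.1. Given $\theta>0$, choose $M$, then $i$ and $C$, so that for large $q$ all but $\theta q$ centers have $\ell\le Mh$ and lie in $\mathcal N_{Ch}(Z_i)$.

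The polynomial volume growth in Lemma 4.1 gives the $O(q)$ bound. It also shows that the set $\{d_{\mathcal B}\ge r\}$ contributes $O(q/r)$. The balls of radius $r+1$ about the exceptional centers contribute $O(\theta q\,r^{c_0})$. Choose $r$ large and then $\theta$ small. The balls of radius $r+1$ about the remaining centers lie in $\mathcal N_{C'h}(Z_i)$ for some $C'$.

Each $Y_j$ is a compact subset of a smooth surface. Hence $\mathcal N_{C'h}(Z_i)$ differs by a set of volume $o(h^2)$ from the tube $\{\exp_x(hz):x\in Z_i,\ z\in V_x^\perp,\ |z|\le C'\}$. On this neighborhood $|\phi|=O(h)$, so $h/\ell$ is bounded. Since $q^{-1}d\mathrm{vol}_{g'}=h^4\ell^{-4}\cdot h^{-2}d\mathrm{vol}_g$, the reverse Fatou lemma finishes the proof. ∎

***Proof of Theorem 1.1***: Fix $x\in Z^*$, write $k=k(x)$, and dilate normal coordinates at $x$ by $1/h$. The form $\beta=\varsigma(x)$ is anti-self-dual. If $k>1$ and $\beta=0$, then $\ell/h\to\infty$ on compact sets, and $x$ contributes nothing in Lemma 4.4.

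In all other cases, $\ell/h$ and $h^{1-k}t$ converge to positive functions of $z$. These functions and their inverses are polynomially bounded. By (4.1), $H^0$ converges to $T_\infty\hat HT_\infty$, where $\hat H$ is given by (2.4) and $T_\infty$ is as in Lemma 2.3. The limit of $v$ is orthogonal to the Kähler form of the coordinates $(y,z)$.

Proposition 4.3 and Lemma 4.4 now give $\int|\varrho|\,d\mathrm{vol}_{g'}=o(q)$. Also, $\chi_1\to1$ pointwise on $X-Z$ and $e$ is integrable, so the first term of (4.4) is $nq+o(q)$.

Let $F_\varepsilon$ be a smooth function with values in $[0,1]$, equal to 1 on $[-\varepsilon,\varepsilon]$ and supported in $[-2\varepsilon,2\varepsilon]$. Then

$$|\eta^\pm(H_q)-nq|\le\mathrm{Tr}\,F_\varepsilon(H^0)+o(q).$$

By Lemmas 4.2 and 4.4, the limit superior of $q^{-1}\mathrm{Tr}\,F_\varepsilon(H^0)$ is at most

$$\int_{Z^*}\int_{V_x^\perp}\mathrm{tr}\,F_\varepsilon(T_\infty\hat HT_\infty)(z,z)\,dz\,d\mathcal H^2(x).$$

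Here the kernel is taken with respect to Lebesgue measure, and the points with $k>1$ and $\beta=0$ are omitted. This integral is finite, by Fatou's lemma on the tubes above and the bound $\mathrm{Tr}\,F_\varepsilon(H^0)=O(q)$. Let $\varepsilon\to0$. Dominated convergence replaces $F_\varepsilon(T_\infty\hat HT_\infty)$ by the projection onto the kernel, and Lemma 2.3 bounds the result by $\nu$. The theorem follows from (2.1). ∎

## 5. The spectral flow when the zeros are transverse

Now suppose that $\phi$ vanishes transversally, so that $Z$ is a finite union of circles. Near each circle, use arclength $s$ and normal coordinates $x\in\mathbb R^3$. Trivialize $L^q$ along the circle so that its connection form is constant and bounded independently of $q$, and extend by radial parallel transport. The connection becomes $d-2\pi i\,a_q$, where

$$a_q=q\alpha+b_q\,ds,\qquad |b_q|\le c_0,\qquad d\alpha=\varsigma,\qquad |\alpha|\le c_0|x|,$$

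and $\alpha$ is independent of $q$.

Let $\zeta$ be a fixed cut-off function supported in these coordinate tubes and equal to 1 on a smaller neighborhood $U$ of $Z$. For $\theta\in[0,1]$, let $H(\theta)$ be obtained from $H_q$ by adding $2\pi i\theta\zeta a_q$ to the connection and multiplying $mP_+$ by $1-\theta$. Let $H_\circ=D+R\Gamma\tau(\phi)$ be the operator for the product line bundle and connection. Thus $H(1)=H_\circ$ on $U$.

**a) The small eigenvalues**

**Proposition 5.1**: *Fix $\lambda>0$. Let $H$ be $H_\circ$ or any $H(\theta)$, and let $\mathcal E$ be the span of its eigenvectors with eigenvalue in $[-\lambda,\lambda]$. Then $\dim\mathcal E\le c_0$. If $M$ is a fixed smooth endomorphism of $W$ that vanishes on $Z$, then $|\langle\psi,M\psi\rangle|\le c_0q^{-1}\|\psi\|^2$ for all $\psi\in\mathcal E$.*

***Proof of Proposition 5.1***: The proof has three parts.

*Part 1*: For any connection on the line bundle,

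$$(D+R\Gamma\tau(\phi))^2\ge R^2|\phi|^2-c_0R. \tag{5.1}$$

Set $\mathbf x=\sqrt R\,x$. The last paragraph of the proof of Lemma 4.2 shows that a unit vector $\psi\in\mathcal E$, and likewise $H\psi$, has $L^2$ norm at most $c_0e^{-r/c_0}$ outside the set $\{|\mathbf x|\le r\}$. The curvature is $O(R)$, so the local Weitzenböck estimate gives the same bound for $R^{-1/2}\nabla\psi$.

Cut $\psi$ off inside $U$ and expand the coefficients of $H$ about $Z$. The terms of size $O(|x|)\nabla\psi$, $O(R|x|^2)\psi$ and $O(1)\psi$ have bounded norm. Rescale to the variable $\mathbf x$, preserving $L^2$ norms. The result is

$$\big\|(\gamma_s\partial_s+\sqrt R\,\mathfrak D_s)\psi\big\|\le c_0. \tag{5.2}$$

Here $\mathfrak D_s$ contains the normal derivatives and the linear parts of both $\phi$ and the connection. The operator $\mathfrak D_s+i\xi\gamma_s$ is a $d=3$ case of Lemma 2.1, with

$$\sigma(\mathbf x,\mathbf p)=\big(\xi-l_0(\mathbf x),\ \mathbf p-l(\mathbf x),\ \nabla_{\mathbf x}\phi\big)\in\mathbb R\oplus\mathbb R^3\oplus\mathbb R^3 .$$

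The linear maps $l_0$ and $l$ range over a compact set that depends on $m$. They need not be small. Since $\mathbf x\mapsto\nabla_{\mathbf x}\phi$ is invertible, $\sigma$ is injective and $\kappa\ge|\xi|/c_0$.

Hence the kernel of $\mathfrak D_s$ is spanned by an even Schwartz function $\varphi_s$ of norm 1, which can be chosen smooth and periodic in $s$. Moreover,

$$|\xi|\,\|g\|+\sqrt R\,\|\mathfrak D_sg\|\le c_0\big\|(i\xi\gamma_s+\sqrt R\,\mathfrak D_s)g\big\| .$$

*Part 2*: Let $a(s)$ be a function, and let $g(s,\mathbf x)$ be orthogonal to $\varphi_s$ for each $s$. With all norms now including an $L^2$ norm in $s$, the claim is that

$$\|a\|+\|\partial_sg\|+\sqrt R\,\|g\|_1\le c_0\big\|a\gamma_s\varphi_s+(\gamma_s\partial_s+\sqrt R\,\mathfrak D_s)g\big\|. \tag{5.3}$$

Suppose first that the coefficients are frozen at $s_0$ and $s$ ranges over $\mathbb R$. Take the Fourier transform in $s$ and apply the last inequality of Part 1 to $(i\xi)^{-1}\hat a\,\varphi_{s_0}+\hat g$. With Lemma 2.1, this proves (5.3).

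Next let $a$ and $g$ be supported in a short interval about $s_0$. Apply the frozen inequality to $g-\langle\varphi_{s_0},g\rangle\varphi_{s_0}$, noting that $\langle\varphi_{s_0},g\rangle=\langle\varphi_{s_0}-\varphi_s,g\rangle$. If the interval has small fixed length and $R$ is large, the errors are a small multiple of the left side of (5.3). A fixed partition of unity on the circle adds an error $c_0\|g\|$, which is also absorbed. This proves the claim.

*Part 3*: Write $\psi=a(s)\varphi_s+g$ with $g$ orthogonal to $\varphi_s$. Use (5.2) and (5.3), with $\partial_sa$ in place of $a$, to obtain

$$\|\partial_sa\|+\sqrt R\,\|g\|_1\le c_0 .$$

So $\psi\mapsto a$ embeds $\mathcal E$ in a space of functions on $Z$ that obey $\|\partial_sa\|\le c_0\|a\|$. Such a space has dimension at most $c_0$.

Finally, $M=R^{-1/2}M_1+O(R^{-1}|\mathbf x|^2)$ with $M_1$ linear in $\mathbf x$. The term $\langle\varphi_s,M_1\varphi_s\rangle$ vanishes because $\varphi_s$ is even. The terms of $\langle\psi,M_1\psi\rangle$ that involve $g$ are $O(R^{-1/2})$. This gives the second assertion. ∎

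**b) Comparison with the product bundle**

***Proof of Theorem 1.2***: The eigenvalue bound is part of Proposition 5.1. The rest of the proof has three parts.

*Part 1*: The derivative of $H(\theta)$ is $qM$ plus a bounded endomorphism, where $M$ vanishes on $Z$. By Proposition 5.1, there are at most $c_0$ eigenvalues in $[-1,1]$ and they move with speed at most $c_0$. Hence $\eta(H_q)=\eta(H(1))+O(1)$.

Complex conjugation composed with $\Gamma$ carries $H_\circ$ to $-H_\circ$, because $D$ is real and $\tau(\phi)$ is imaginary. Thus $\eta(H_\circ)=0$.

The Chern form of the connection in $H(1)$ is $c=q\varsigma-d(\zeta a_q)$, which vanishes on $U$. Since $|e|\le c_0|x|^{-2}$, Stokes' theorem on the complement of a shrinking tube gives

$$\int_Xc\wedge e=nq+O(1). \tag{5.4}$$

The left side is the pairing that defines $n$ in Section 5h of [T1].

*Part 2*: Apply the constructions of Sections 4b and 4c to $H(1)$ and to $H_\circ$, keeping the same $\ell$, $t$, $v$ and definition of $\mathcal B$. This is legitimate for the following reasons. Transversality gives $|\phi|_{x,r}\ge r/c_0$, so $\ell\le c_0h$ and $t\ge1/c_0$. The curvatures and all their derivatives are $O(q)$ for $g$, so they are bounded and asymptotically constant for $g'$. The operator (4.3) is now invertible for any $\beta$, because $a\ge t^2\ge1/c_0$. Thus Lemma 4.2 and (4.4) hold for both operators.

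The set $\mathcal B$ lies in $\mathcal N_{c_0h}(Z)$, so its $g'$-distance from $X-U$ is at least $\sqrt q/c_0$. The two sets of data agree on $U$, and the $g'$-volume of $X$ is polynomial in $q$. By locality and decay, the two integrals of $\varrho$ differ by $o(1)$. Also $\chi_1=1$ on the support of $c$. In view of (5.4), it remains to show that the last terms of (4.4) differ by $O(1)$.

*Part 3*: Let $\#'(I)$ and $\#''(I)$ count the eigenvalues of the two versions of $H^0$ in an interval $I\subset[-\varepsilon_0,\varepsilon_0]$. Both counts are $O(q)$, by Lemmas 4.2 and 4.4. A cut-off in $U$ turns the corresponding eigenvectors of either operator into approximate eigenvectors of the other, with errors $O(e^{-\sqrt q/c_0})$. Therefore, for $I\subset[-\varepsilon,\varepsilon]$,

$$\#'(I)\le\#''(I+[-q^{-2},q^{-2}]),$$

and the same holds with the roles exchanged.

Both counts for $I=[-q^{-2},q^{-2}]$ are bounded. Indeed, $\|T^{-1}\|^2\le c_0q$, so $T$ maps the corresponding eigenspaces to a space on which the original operator has norm at most $c_0/q$. Proposition 5.1 bounds the dimension of such a space. Now use the identity

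$$\mathrm{Tr}(\mathrm{sgn}-f)(H^0)=\int_0^\varepsilon f'(\lambda)\big(\#(0,\lambda]-\#[-\lambda,0)\big)\,d\lambda .$$

Moving the endpoint $0$ by $q^{-2}$ changes this by $O(1)$. Moving the endpoints $\pm\lambda$ by $q^{-2}$ changes it by $O(q\cdot q^{-2})$. So the two traces differ by $O(1)$. ∎

## 6. Examples with degenerate zeros

One inequality is used in two of the examples. If $\psi$ is in the kernel of $H_q+sP_+$ and $P_+\psi=0$, then the $W^-$ component of the equation says that $\tau(\phi)\psi=0$, so $\psi=0$. Every crossing along the path $H_q+sP_+$ is therefore strictly upward. Hence

$$\eta^+(H_q)\le\eta^-(H_q+sP_+)\quad\text{for } s>0. \tag{6.1}$$

All of the examples have $X=C_1\times C_2$. Here $C_1$ and $C_2$ are branched covers of $\mathbb C/\mathbb Z[i]$, and the product of their degrees is a square $j^2$. Let $\Omega$ be the wedge product of the two pull-backs of the standard holomorphic 1-form. Let $v_1,v_2$ be area forms of total area 1 on $C_1,C_2$. The form

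$$\varsigma_0=\mathrm{Re}\,\Omega+j(v_1-v_2)$$

has integer periods, and $\int\varsigma_0\wedge\varsigma_0=2j^2-2j^2=0$. Take $c_1(L)=[\varsigma_0]$. Let $K_X$ denote the canonical bundle, viewed as the bundle of real parts of $(2,0)$-forms.

**a) A Kähler example**

***Proof of the first bullet of Theorem 1.3***: Let $C_1$ be the torus itself, and let $C_2$ have genus $\mathsf g\ge2$. Use the product metric with area forms $v_1,v_2$. Then $\varsigma=\varsigma_0$ and $\phi=\mathrm{Re}\,\Omega$. The set $Z$ is a union of copies of $C_1$, and counting multiplicities gives $\nu=j(2\mathsf g-2)=c_1(L)\cdot K_X$. The unit length Kähler form $w$ is a parallel section of $u^\perp$. Thus $e=0$ and $n=0$.

The involution $\Gamma\tau(w)$ anti-commutes with $H_q+mP_+$, so the latter has $\eta=0$. By (2.3), its index for this grading is $q\,c_1(L)\cdot K_X=\nu q$. So its kernel has dimension at least $\nu q$, and (6.1) gives $\eta^+(H_q)\le-\nu q$. Theorem 1.1 supplies the matching lower bound. ∎

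**b) A family of metrics**

For the other two bullets, let $C_1$ and $C_2$ be the same genus 2 double cover, with the same area form. Then $j=2$ and $c_1(L)\cdot K_X=0$. For a small fixed $\epsilon>0$, set $w_1=2v_1/(1+\epsilon)$ and $w_2=2v_2/(1-\epsilon)$, so that

$$\varsigma_0=\mathrm{Re}\,\Omega+\epsilon(w_1+w_2)+(w_1-w_2).$$

Choose a product of discs with coordinates $(y,z)$ in which $\Omega=\pm z\,dy\wedge dz$. There are two types of such a patch, according to whether $y$ is a coordinate on $C_1$ or on $C_2$. Let $w_y,w_z$ be $w_1,w_2$ in the corresponding order. Choose functions $a(y)$ and $\chi(z)$ as follows.

- $a$ and $1-\chi$ are fourth powers of smooth functions, with $a\le2$ and $\chi\ge-\frac12$.
- $a-1$ and $\chi$ have compact support in their discs, and both have integral zero.
- $\chi=1$ near $z=0$, and $\{a=0\}$ is either the origin or a small closed disc.

There are compactly supported 1-forms $\kappa_y,\kappa_z$ on the two discs with $d\kappa_y=(a-1)w_y$, $d\kappa_z=\chi w_z$ and $\kappa_z(0)=0$. Define the closed forms

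$$\phi=\mathrm{Re}\,\Omega+\epsilon\big(w_1+w_2+d(\chi\kappa_y+(a-1)\kappa_z)\big),\qquad \varsigma=\phi+w_1-w_2 .$$

The form $\varsigma$ is cohomologous to $\varsigma_0$.

Write $z=z_1+iz_2$. Then $\mathrm{Re}\,\Omega=z_1\varpi_1+z_2\varpi_2$ for a frame $\varpi_1,\varpi_2$ of $K_X$, and $\kappa_z=z_1\kappa_1+z_2\kappa_2$ for compactly supported 1-forms $\kappa_i$. Define a bundle map $S:K_X\to T^*C_1\otimes T^*C_2$, supported in the patch, by

$$S\varpi_i=z_i|z|^{-2}\,d\chi\wedge\kappa_y+da\wedge\kappa_i .$$

With $w=\frac1{\sqrt2}(w_1+w_2)$, one has

$$\phi=\phi^\perp+fw,\qquad \phi^\perp=(1+\epsilon S)\mathrm{Re}\,\Omega,\qquad f=\sqrt2\,\epsilon\,(1-\chi+\chi a).$$

In this section $f$ denotes this function. Give $X$ the metric with volume form $w_1\wedge w_2$ and with $\Lambda^+=\mathbb Rw\oplus(1+\epsilon S)K_X$. The wedge product is positive on this bundle when $\epsilon$ is small. Then $\phi$ is self-dual and $w_1-w_2$ is anti-self-dual. So $\varsigma$ is harmonic, and $Z=\{a=0,\ z=0\}$.

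The first two derivatives of a fourth power are bounded by a multiple of its square root, and $f\ge c_0^{-1}(1-\chi+a)$. Since $|\nabla w|\le c_0(|S|+|\nabla S|)$, it follows that

$$|\nabla w|^2+|df|^2\le c_0f. \tag{6.2}$$

To compute $n$, identify $u^\perp$ with $w^\perp\cong K_X$ on $X-Z$ by the shortest rotation. This is possible because $f\ge0$. Then $e$ differs from an Euler form of $K_X$ by the differential of a 1-form. Near $Z$ this 1-form is

$$\pm\tfrac1{2\pi}(1-\langle u,w\rangle)\,d\arg\phi^\perp+O(1).$$

As $z\to0$, the function $\langle u,w\rangle$ tends to 1 where $a>0$ and to 0 where $a=0$. Stokes' theorem and the identity $c_1(L)\cdot K_X=0$ give

$$|n|=\int_{\{a=0\}}w_y=\nu. \tag{6.3}$$

Set $\mathcal G=\Gamma\tau(w)$ and $H_*=D+\gamma(\Theta_w)+R\Gamma\tau(\phi^\perp)$. Then

$$H_q=H_*+Rf\mathcal G-\gamma(\Theta_w)-mP_+ .$$

The operator $H_*$ anti-commutes with $\mathcal G$, and the other three terms commute with it. Let $B$ denote the part of $H_*$ that maps $\{\mathcal G=1\}$ to $\{\mathcal G=-1\}$. Since $\gamma(\Theta_w)$ exchanges $W^\pm$, (6.2) implies that for large $q$,

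$$\pm\gamma(\Theta_w)\le\tfrac m4P_++\tfrac12Rf. \tag{6.4}$$

Suppose that $A$ and $C$ are positive endomorphisms of the respective eigenbundles $\{\mathcal G=\pm1\}$. Then

$$\eta\begin{pmatrix}A&B^*\\ B&-C\end{pmatrix}=q\,c_1(L)\cdot K_X=0. \tag{6.5}$$

Indeed, $\mathrm{Re}\langle\mathcal G\psi,H\psi\rangle$ stays positive along the straight path from this operator to $D+\gamma(\Theta_w)+\Gamma\tau(w)$. The value of $\eta$ at that endpoint is the difference of the two indices in (2.3).

At a point of the patch with $z=0$, the rescaled limit of $hH_*$ is an operator $\hat H$ as in Lemma 2.2, because $\varsigma$ restricts to $(\pm1+\epsilon a)w_y\neq0$ on the curve. When $\epsilon=0$, exchanging the two factors of $X$ fixes $w$ and reverses the signs of $\beta$ and $p$. Complex conjugation has the same effect on $\hat H$, and it reverses $\mathcal G$. By continuity, $\mathcal G$ is $+1$ on the kernel of $\hat H$ for one type of patch and $-1$ for the other, independently of $m>0$.

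**c) An isolated zero**

***Proof of the second bullet of Theorem 1.3***: Use a patch for which $\mathcal G=+1$ on the kernel. Take $a=\exp(-1/|y|^2)$ near the origin, and take $a$ positive elsewhere. Then $Z$ is a point, and $n=0$ by (6.3).

By (6.1), (6.4) and the lower semi-continuity of $\eta^-$, there is $\delta_q>0$ with

$$\eta^+(H_q)\le\eta^-\begin{pmatrix}A&B^*\\ B&-C\end{pmatrix},\qquad A=\tfrac32Rf-\tfrac m4P_+,\quad C=\tfrac12Rf+\delta_q .$$

Replace $A$ by $A+s$ and increase $s$ from 0. All crossings are upward. They occur when $-s$ is an eigenvalue of $A+B^*C^{-1}B$, with the same multiplicity. By (6.5), $\eta^+(H_q)$ is at most $-2$ times the Morse index of the quadratic form

$$\mathcal Q(\psi)=\langle A\psi,\psi\rangle+\|C^{-1/2}B\psi\|^2 .$$

Fix a small $\delta>0$. On the curve $z=0$, the annulus where $q^{-3/2}\le a\le q^{-5/4}$ has radii and width comparable to $(\log q)^{-1/2}$. So there are at least $q^{1-3\delta}$ disjoint balls of radius $hq^\delta$, centered on the curve, on which $c_0^{-1}q^{-1/2}\le Rf\le c_0q^{-1/4}$.

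In rescaled normal coordinates and a radial gauge on one of these balls,

$$hH_*=\hat H+hH^{(1)}+O(h^2).$$

Each term anti-commutes with $\mathcal G$ and has polynomially bounded coefficients. Choose a Schwartz unit vector $\psi_0$ in the kernel of $\hat H$, depending continuously on the center. As in the proof of (6.1), $P_+\psi_0\ne0$. By Lemma 2.2, there is a Schwartz section $\psi_1$ with $\mathcal G\psi_1=\psi_1$ and $\hat H\psi_1=-H^{(1)}\psi_0$.

Cut off $\psi_0+h\psi_1$ to the ball and normalize. The resulting unit section $\psi$ obeys $\|B\psi\|\le c_0h$ and $\|P_+\psi\|\ge1/c_0$. Therefore, for large $q$,

$$\mathcal Q(\psi)\le c_0q^{-1/4}-c_0^{-1}+c_0q^{1/2}h^2<0 .$$

The supports are disjoint, so $\mathcal Q$ is negative on the span of these sections. Thus $\eta^+(H_q)\le-2q^{1-3\delta}$. Since $\delta$ is arbitrary, the claim follows from (2.1). ∎

**d) A disc of zeros**

***Proof of the third bullet of Theorem 1.3***: Use a patch for which $\mathcal G=-1$ on the kernel, and let $\{a=0\}$ be a closed disc. Then $|n|=\nu>0$ by (6.3). In view of (6.5) and (2.1), it suffices to show that $H_q+s\mathcal G$ is invertible for all $s\ge0$ when $q$ is large.

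Every section $\xi$ with $\mathcal G\xi=\xi$ obeys

$$q\|\xi\|^2\le c_0\big(\|B\xi\|^2+\|(Rf)^{1/2}\xi\|^2\big). \tag{6.6}$$

To prove this, fix a large $r$ and first suppose that $\xi$ is supported in a ball of radius $rh$. If the ball lies outside a fixed small neighborhood of $\{f=0\}$, then the last term suffices. Otherwise the ball lies in the patch. If it is within $rh$ of the curve $z=0$, use the gap in Lemma 2.2. If it is not, use the inequality $H_*^2\ge R^2|\phi^\perp|^2-c_0R$. In each case the constant is independent of $r$ once $q$ is large. A partition of unity adds an error $c_0qr^{-2}\|\xi\|^2$, which is absorbed.

Write $H_q+s\mathcal G$ in the block form of (6.5). Set $M=Rf+s+c_1$, where $c_1$ is a large constant. By (6.4),

$$A\ge M-2c_1,\qquad \tfrac12Rf\le C\le M .$$

Suppose that $(\psi_1,\psi_2)$ is in the kernel. Then $B\psi_1=C\psi_2$ and $\langle A\psi_1,\psi_1\rangle+\langle C\psi_2,\psi_2\rangle=0$. These identities imply that

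$$\|M^{1/2}\psi_1\|^2+\|M^{-1/2}B\psi_1\|^2\le2c_1\|\psi_1\|^2 .$$

By (6.2), $|d\log M|^2\le c_0q/c_1$. Apply (6.6) to $\xi=M^{-1/2}\psi_1$, and fix $c_1$ large enough to absorb the term with $d\log M$. The result is $q\|M^{-1/2}\psi_1\|^2\le c_0\|\psi_1\|^2$. Hence

$$\|\psi_1\|^2\le\|M^{1/2}\psi_1\|\,\|M^{-1/2}\psi_1\|\le c_0q^{-1/2}\|\psi_1\|^2,$$

so $\psi_1=0$ when $q$ is large. Then $C\psi_2=0$, so $\psi_2$ vanishes on the open set $\{f>0\}$. Unique continuation gives $\psi_2=0$. ∎
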